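\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Surfaces in Lie sphere geometry and their invariant quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generic surface in 3-space is known to be determined, up to Lie sphere
transformations, by a quadratic form and the conformal class of a cubic form.
We find out how much of the second datum is needed. For generic smooth surfaces
it can be replaced by any rational differential invariant which is not an
invariant of the quadratic form, and locally it cannot be omitted. For generic
surfaces of class $C^k$, $3<k<\infty$, the quadratic form alone is enough.
A generic smooth hypersurface of dimension $n\geq3$ is determined by the
conformal class of its quadratic form.
\end{abstract}

\section{Introduction}

The equivalence problem for surfaces in Lie sphere geometry was studied by
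Blaschke \cite{Bla}, \S 85. Ferapontov \cite{Fer97} put the answer in the
following form. Let $M^2\subset E^3$ have curvature line coordinates $R^1,R^2$,
principal curvatures $k^1,k^2$ and metric $g_{11}(dR^1)^2+g_{22}(dR^2)^2$.
If $M^2$ is generic, it is determined up to Lie sphere transformations by the
quadratic form
$$
\Phi=\frac{\partial_1k^1\,\partial_2k^2}{(k^1-k^2)^2}\,dR^1dR^2 \eqno(1.1)
$$
together with the conformal class of the cubic form
$$
\Psi=\partial_1k^1\,g_{11}(dR^1)^3+\partial_2k^2\,g_{22}(dR^2)^3 . \eqno(1.2)
$$
This is Theorem 1 of \cite{Fer97}; Theorem 2 of that paper announces an analog
for hypersurfaces. Later work has concentrated on the exceptions, the
Lie-applicable surfaces \cite{Fer01}, \cite{MN}, \cite{Pem}. In particular,
Musso and Nicolodi \cite{MN} proved that they depend on six functions of one
variable. In these papers both forms are prescribed. Here we ask what has to be
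added to $\Phi$ in order to determine the surface.

In sect.~2 we fix the notation. In sect.~3 we prove that for generic smooth
surfaces the cubic form can be replaced by \emph{any} rational differential
invariant which is not already an invariant of $\Phi$ (Theorem 1). The
classical theorem corresponds to one choice of this invariant. Others are the
curvature of the cyclidic 3-web and the Euler--Lagrange expression of the Lie
area functional. The condition on the invariant is necessary, since a smooth
surface is never locally determined by $\Phi$ at a nondegenerate point
(Theorem 2).

In sect.~4 we show that in every class $C^k$, $3<k<\infty$, nothing has to be
added: a generic surface is determined by $\Phi$ alone among the surfaces of
this class (Theorem 3). Theorems 1 and 3 have a common source. The cubic form
is encoded in the characteristics of the equation which prescribes $\Phi$.

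In sect.~5 we pass to smooth hypersurfaces of dimension $n\geq3$. Here both the
cubic form and the scale of the quadratic form can be dropped (Theorem 4).
For related rigidity theorems in projective and M\"obius geometry see
\cite{JM}, \cite{LMW}. A regularity and gluing lemma is proved in the Appendix.

\section{Invariants of surfaces and the Gauss--Codazzi equations}

We write $x=R^1$, $y=R^2$, $H_i=\sqrt{g_{ii}}$, and denote by $a_i=X_ik^i$ the
derivative of $k^i$ along the $i$-th unit principal vector $X_i$. Put
$$
\beta=\frac{k^1_x}{k^1-k^2}\frac{H_1}{H_2},\qquad
\gamma=\frac{k^2_y}{k^2-k^1}\frac{H_2}{H_1},\qquad
g=\beta\gamma=-\frac{a_1a_2H_1H_2}{(k^1-k^2)^2}. \eqno(2.1)
$$
Then $\Phi=-g\,dxdy$, and $\Psi$ is proportional to $\beta dx^3-\gamma dy^3$.
A point is \emph{nondegenerate} if it is not umbilic and $g\neq0$ there.

Oriented spheres are represented by null vectors of ${\mathbb R}^{4,2}$, and
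Lie sphere transformations by elements of $O(4,2)$, see \cite{Cecil}. The point
sphere ${\bf r}$ and the tangent plane ${\bf n}$ span an isotropic plane
$\Lambda$, the contact element of the surface. By the Codazzi equations
$$
(\ln H_1)_y=\frac{k^1_y}{k^2-k^1},\qquad (\ln H_2)_x=\frac{k^2_x}{k^1-k^2},
\eqno(2.2)
$$
the normalized curvature spheres
$$
{\bf U}=\frac{{\bf n}+k^1{\bf r}}{(k^1-k^2)H_2},\qquad
{\bf V}=\frac{{\bf n}+k^2{\bf r}}{(k^2-k^1)H_1}
$$
satisfy
$$
{\bf U}_x=\beta{\bf V},\qquad {\bf V}_y=\gamma{\bf U}. \eqno(2.3)
$$
These formulae hold for $C^3$ surfaces in $C^1$ coordinates. Indeed, $H_1dx$ and
$H_2dy$ are then $C^1$ forms on the surface, and (2.2) follows from Stokes'
formula on coordinate rectangles.

We use the fundamental theorem in the form given in \cite{Fer00}, \cite{Fer01}.
Locally, smooth nondegenerate surfaces in curvature line coordinates, taken up
to Lie sphere transformations, correspond to the solutions
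$s=(\beta,\gamma,V,W)$, $\beta\gamma\neq0$, of the system
$$
\begin{array}{c}
\beta_{yyy}-2W\beta_y-\beta W_y+\gamma_{xxx}-2V\gamma_x-\gamma V_x=0,\\[2mm]
W_x=2\gamma\beta_y+\beta\gamma_y,\qquad V_y=2\beta\gamma_x+\gamma\beta_x,
\end{array} \eqno(2.4)
$$
taken up to a common sign of $\beta$ and $\gamma$.

A surface $M$ is \emph{determined} by some data if the following holds.
Let $\varphi$ be a diffeomorphism of a connected open subset of $M$ onto a
surface $M'$, both free of umbilics. If $\varphi$ preserves the data, then it is
induced by a Lie sphere transformation. Primes always refer to $M'$. A property
is \emph{generic} if it holds on a residual set of immersions of a given
compact oriented manifold, possibly with boundary. The umbilics of a generic
surface are isolated, so our statements apply to a connected surface as a whole
as well as to its pieces.

\section{Smooth surfaces: the quadratic form and one more invariant}

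Substitute $\gamma=g/\beta$ in (2.4) and solve for $\beta_{yyy},W_x,V_y$. The free
coordinates on jets of solutions are then all derivatives of $g$ and
$$
\partial_x^j\beta,\quad\partial_x^j\beta_y,\quad\partial_x^j\beta_{yy},\quad
\partial_x^jV,\quad\partial_y^jW\qquad(j\geq0). \eqno(3.1)
$$
Let ${\cal R}$ be the ring of complex polynomials in these coordinates and in
$1/\beta$, $1/g$. Its field of fractions ${\cal F}$ is a differential field.
An \emph{invariant} is an element $I\in{\cal F}$ which does not depend on the
choice of curvature line coordinates. We call $I$ \emph{extrinsic} if it is not
a function of $g$ and its derivatives alone. A map preserves $I$ if $I(s)$ and
$I(s')$ are defined and equal on a dense open set.

\medskip
{\bf Theorem 1.} {\it Let $I$ be any extrinsic invariant. Then a generic smooth
surface is determined among smooth surfaces by $\Phi$ and $I$.}

\medskip
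{\bf Remark.} Put $K=(\ln|g|)_{xy}/g$. Examples of extrinsic invariants are
$$
\frac{\beta K_y^3}{\gamma K_x^3},\qquad
\frac{(\ln|\beta/\gamma|)_{xy}}{g},\qquad
\frac{(\beta_{yyy}-2W\beta_y-\beta W_y)^2}{g^4}.
$$
The first is computed from $\Phi$ and the conformal class of $\Psi$, and gives
back Theorem 1 of \cite{Fer97}. The second is, up to a constant factor, the
curvature of the 3-web of \cite{Fer97}, sect.~4. The third vanishes precisely
on Lie-minimal surfaces \cite{Fer00}.

\medskip
The proof uses K\"ahler differentials as in \cite{Joh}. For a differential field
${\cal K}$, the space $\Omega_{\cal K}$ of differentials over ${\mathbb C}$ is a
module over $D={\cal K}[\partial_x,\partial_y]$, with
$\partial(df)=d(\partial f)$. Put ${\cal M}=\Omega_{\cal F}/D\,dg$. This is the
linearization of (2.4) with $g$ kept fixed.

\medskip
{\bf Lemma 1.} {\it Every nonzero $Q\in{\cal M}$ generates a submodule of finite
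codimension over ${\cal F}$.}

\medskip
{\bf Proof.} The differentials of (3.1) form a basis of ${\cal M}$. Those of order
at most $t$ span a subspace ${\cal M}_t$ of dimension $5t+2$ for $t\geq1$, and
$\partial{\cal M}_t\subset{\cal M}_{t+1}$.

Linearize (2.4) at the constant solution $\beta=\gamma=1$, $V=1/2$, $W=0$,
writing $\xi,\eta$ for $\partial_x,\partial_y$:
$$
\begin{array}{c}
\eta^3\delta\beta+(\xi^3-\xi)\delta\gamma=\xi\,\delta V+\eta\,\delta W,\\[2mm]
\xi\,\delta W=\eta(2\delta\beta+\delta\gamma),\qquad
\eta\,\delta V=\xi(\delta\beta+2\delta\gamma).
\end{array} \eqno(3.2)
$$
Here $\delta\gamma=\delta g-\delta\beta$. Up to sign, the minor of this
$3\times4$ system with respect to $\delta\beta,\delta V,\delta W$ is
$$
\Pi=\xi\eta(\eta^3-\xi^3)+\xi^3+\xi^2\eta-\eta^3 .
$$
It is irreducible. Indeed, $\xi$ does not divide $\Pi$, and for $\eta=\tau\xi$ we
have $\Pi/\xi^3=\xi^2\tau(\tau^3-1)+(1+\tau-\tau^3)$, where the two coefficients
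are coprime and their ratio is not a square. The minor with respect to
$\delta g,\delta V,\delta W$ has leading term $\pm\xi^4\eta$, so it is coprime
to $\Pi$.

Suppose that a polynomial $a$ annihilates a nonzero element of the cokernel of
a polynomial matrix with independent rows. By Cramer's rule, $a$ then has a
nonconstant factor dividing all maximal minors. This has two consequences.

(a) In the module ${\cal M}^0$ defined by (3.2) and $\delta g=0$, the annihilator
of every nonzero element is generated by $\Pi$.

(b) The module defined by (3.2) has no torsion. Hence the exponential solutions
of (3.2) with generic frequencies span its jets of solutions of any given order.

Multiplying $Q$ by a scalar, we may assume that $Q\in{\cal M}_l$ has coefficients
in ${\cal R}$. Choose generic $\kappa_1,\dots,\kappa_m\in{\mathbb C}^2$, and let
$(\partial_x,\partial_y)z_j=\kappa_jz_j$ in ${\mathbb C}[[z_1,\dots,z_m]]$.
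Put $g=1+\sum z_j$. Since $\Pi(\sum n_j\kappa_j)\neq0$ for all nonzero
multi-indices $n$, system (2.4) can be solved term by term, starting from the
constant solution. This gives a differential homomorphism
${\cal R}\to{\mathbb C}[[z]]$. By (b), for large $m$ it is a formal submersion
onto jets of any prescribed order. So it does not annihilate the nonzero
coefficients of $Q$.

Order the monomials by degree and then lexicographically. Let $z^nQ_0$,
$0\neq Q_0\in{\cal M}^0$, be the lowest term of the image of $Q$. The image of
$\partial^\alpha Q$ is $z^n(\partial+\sum n_j\kappa_j)^\alpha Q_0$ plus higher
terms. By (a), for $|\alpha|\leq t$ and $t\geq4$ these leading terms span a space
of dimension $5t-5$. A nonzero minor of the leading terms gives a nonzero minor
over ${\cal R}$. Thus $DQ\cap{\cal M}_{t+l}$ has codimension at most $5l+7$ in
${\cal M}_{t+l}$ for all large $t$. \hfill$\Box$

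\medskip
{\bf Lemma 2.} {\it Let $I\in{\cal F}$ be extrinsic, not necessarily invariant.
Let $s'$ be a solution of (2.4) in a differential field ${\cal K}\supset{\cal F}$,
with $g'=g$ and $I(s')=I$. Then $(\beta',\gamma')=\pm(\beta,\gamma)$, $V'=V$ and
$W'=W$.}

\medskip
{\bf Proof.} Let ${\cal A}$ be the algebra of formal pseudodifferential operators
$\sum_{j\leq m}b_j$, where $b_j\in{\cal K}(\xi,\eta)$ is homogeneous of degree $j$,
with the usual composition of symbols. It is a skew field containing the Ore
domain $D$, hence is flat over $D$. The derivatives of $g$ are algebraically
independent, so $dg\neq0$ in ${\cal A}\otimes_D\Omega_{\cal K}$. We compute in this
space.

Apply $d$ to (2.4) and eliminate $dV,dW$ by means of
$\partial_y^{-1},\partial_x^{-1}$. We obtain $A\,d\beta=B\,dg$, where the symbols
of $A,B$ have only monomials in $\xi,\eta$ as denominators. Their leading terms are
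$$
P=\beta\eta^3-\gamma\xi^3\qquad{\rm and}\qquad-\xi^3 . \eqno(3.3)
$$
Therefore
$$
d\beta=(-\xi^3/P+\dots)\,dg,\qquad d\gamma=(\eta^3/P+\dots)\,dg. \eqno(3.4)
$$
The same holds for $s'$, with $P'=\beta'\eta^3-\gamma'\xi^3$.

Let ${\cal A}_P$ be the subring of operators all of whose terms have denominators
coprime to $P$. An element of ${\cal A}_P$ is invertible in ${\cal A}_P$ if its
leading term is coprime to $P$. Suppose that $\beta'^2\neq\beta^2$. Then $P'$ is
coprime to $P$. So the differentials of $\beta',\gamma',V',W'$ lie in
${\cal A}_P\,dg$, and so does $dI=dI(s')$. The class of $dI$ in ${\cal M}$ is
nonzero. By Lemma 1 there is a monic operator $L\in{\cal F}[\partial_x]$ with
$L\,d\beta\in D\,dI+D\,dg$. Since $L$ is invertible in ${\cal A}_P$, we get
$d\beta\in{\cal A}_P\,dg$. This contradicts (3.4).

We may thus assume $\beta'=\beta$, $\gamma'=\gamma$. The differences $f=V'-V$ and
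$h=W'-W$ satisfy
$$
f_y=h_x=0,\qquad 2h\beta_y+\beta h_y+2f\gamma_x+\gamma f_x=0 .
$$
The first two equations give $df=dh=0$ in ${\cal A}\otimes_D\Omega_{\cal K}$.
Apply $d$ to the third and use (3.4). The term of degree one is
$2\xi\eta(f\eta^2-h\xi^2)/P$, so $f=h=0$. \hfill$\Box$

\medskip
We now pass from differential fields to functions. Let $E$ be one of
$\beta'^2-\beta^2$, $V'-V$, $W'-W$. Consider the differential ${\cal F}$-algebra
generated by $s'$ with the relations of Lemma 2, and invert $E$ and the
denominator of $I(s')$. This algebra is zero. Otherwise it would have a maximal
differential ideal, which is prime in characteristic zero, and we would get a
field contradicting Lemma 2. The identity expressing $1$ through the relations
has finitely many coefficients in ${\cal F}$. Let $\Delta\in{\cal R}$ be a common
denominator for the three choices of $E$, including that of $I$. Then for smooth
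solutions with $g'=g$ and $I(s')=I(s)$,
$$
\beta'^2=\beta^2,\quad V'=V,\quad W'=W\qquad\hbox{wherever }\Delta(s)\neq0 .
\eqno(3.5)
$$
By the fundamental theorem, the jets of surfaces for which $\Delta$ vanishes in
all curvature line coordinates form a nowhere dense semialgebraic set. By Thom's
transversality theorem a generic surface avoids it on a dense open set. For such
a surface the equalities (3.5) hold at all nondegenerate points, by continuity.
Theorem 1 now follows from the next lemma, which is proved in the Appendix.

\medskip
{\bf Lemma 3.} {\it A generic smooth surface is determined by $\Phi$ and the
conformal class of $\Psi$ at nondegenerate points, even if $M'$ is only of class
$C^3$ and $\varphi$ is of class $C^1$.}

\medskip
The assumption that $I$ is extrinsic cannot be removed.

\medskip
{\bf Theorem 2.} {\it Every nondegenerate point of a smooth surface has a
neighbourhood admitting a diffeomorphism onto a smooth surface which preserves
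$\Phi$ and changes the conformal class of $\Psi$ everywhere.}

\medskip
{\bf Proof.} We use the local solvability theorem of Nakamura and Maeda
\cite{NM}. Let ${\cal N}$ be a smooth square nonlinear system whose linearization
at $u_0$ is of real principal type at a point $p$. Then ${\cal N}(u)=f$ has a
smooth solution near $p$ for every smooth $f$ close enough to ${\cal N}(u_0)$ in
a certain Sobolev norm on a fixed neighbourhood of $p$.

Write (2.4) for
$$
\beta'=\beta(1+e^w),\quad\gamma'=\gamma/(1+e^w),\quad
V'=v_{xx}+v_{yy},\quad W'=\tilde v_{xx}+\tilde v_{yy}.
$$
This is a third order system ${\cal N}(u)=0$ for $u=(w,v,\tilde v)$. Its principal
symbol is triangular, with determinant a nonzero multiple of
$\xi\eta(\xi^2+\eta^2)^2P'$. The real zeros of this determinant are simple, so the
system is of real principal type. Solving a noncharacteristic Cauchy problem in
formal series and applying Borel's lemma, we find $u_0$ with ${\cal N}(u_0)$ flat
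at $p$. Then ${\cal N}(u_0)$ is a $C^\infty$ limit of functions $f$ vanishing near
$p$. Hence ${\cal N}(u)=0$ is solvable near $p$. The corresponding surface has
$g'=g$ and $\beta'/\gamma'\neq\beta/\gamma$. \hfill$\Box$

\section{Surfaces of finite smoothness: the quadratic form alone}

For real $k>0$ write $k=m+\alpha$, with $m$ an integer and $0<\alpha\leq1$. In this
section $C^k$ means $C^{m,\alpha}$. Let ${\cal X}^k$ be the set of immersions lying
in the closure of $C^\infty$ in this norm. For integer $k$ it is the usual space of
$k$ times continuously differentiable immersions.

\medskip
{\bf Theorem 3.} {\it Let $3<k<\infty$. A generic surface in ${\cal X}^k$ is
determined by $\Phi$ alone among all surfaces of class $C^k$. The correspondence
$\varphi$ need only be of class $C^1$.}

\medskip
The idea is the classical one that weak discontinuities detect characteristics.
Let $r_0$ be a smooth immersion with unit normal $n_0$, and let $\Gamma$ be a circle
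inside a coordinate disc $O$. Let $t$ be a smooth function which is positive exactly
inside $\Gamma$, with $dt\neq0$ on $\Gamma$. Consider the $C^k$ surface
$$
r=r_0+\varepsilon\,t_+^k\,n_0,\qquad t_+=\max(t,0),\quad\varepsilon\neq0 .
\eqno(4.1)
$$

{\bf Lemma 4.} {\it Let (4.1) be nondegenerate on $O$. If a $C^{k-2}$ diffeomorphism
of $O$ onto a $C^k$ surface preserves $\Phi$, then it preserves the conformal class
of $\Psi$ at some point of $\Gamma$.}

\medskip
{\bf Proof.} The map preserves the null curves of $\Phi$, so the two surfaces have
common local curvature line coordinates $x,y$ of class $C^{k-2}$. The cubic (3.3)
is proportional to
$$
P_0=\frac{\xi^3}{a_1H_1^3}+\frac{\eta^3}{a_2H_2^3}.
$$
The unique real zero of $P_0'$ is a continuous field of cotangent lines on $O$,
whereas the conormal of $\Gamma$ makes a full turn. So there is $p\in\Gamma$ at
which $\nu=dt$ satisfies $P_0'(\nu)=0$. Both components $\nu_1,\nu_2$ are nonzero.
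It suffices to prove $P_0(\nu)=0$.

For a function $f\in C^\sigma$, subtract the terms of degree less than $\sigma$
from its Taylor expansion at $p$, evaluate the remainder at $p+\delta q$, and divide
by $\delta^\sigma$. Along a sequence $\delta\to0$ this converges locally uniformly
to a function $\hat f(q)$ on the tangent plane, whose top H\"older seminorm is
finite. We use one sequence for all functions below. Taylor's formula gives the
following rules, modulo polynomials of degree at most $\sigma$:

(i) $\hat f=0$ if $f\in C^{\sigma+1}$, and $\partial_y\hat f=0$ if $f_y\in C^\sigma$;

(ii) for smooth $G$, the limit of $G(f_1,\dots,f_l)$ is
$\sum\partial_jG\cdot\hat f_j$, with coefficients taken at $p$;

(iii) a $C^{\sigma+1}$ change of coordinates acts on $\hat f$ by its differential.

Take $\sigma=k$ for the immersions, each in its own $C^k$ parametrization. Let
$w,w'$ be the normal components of their limits. Thus
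$w=\varepsilon(\nu\cdot q)_+^k$ modulo a polynomial. Now take $\sigma=k-3$. The
quantity $a_i$ is a smooth function of the 3-jet, in which third derivatives enter
only through $\langle D^3r(X_i,X_i,X_i),n\rangle$. Hence
$\hat a_1=H_1^{-3}w_{xxx}$ and $\hat a_2=H_2^{-3}w_{yyy}$. By (i) and (2.2), the
operator $\partial_x\partial_y$ annihilates the limits of $\ln H_i$ and
$\ln|k^1-k^2|$ modulo polynomials. The same holds for $M'$. So (2.1) and the
identity $\ln|g|=\ln|g'|$ show that
$$
\partial_x\partial_y\bigl(P_0(\partial)w-P_0'(\partial)w'\bigr)
$$
is, as a distribution, a polynomial of degree less than $m$.

Choose linear coordinates $t=\nu\cdot q$ and $\tau$. Since $P_0'(\nu)=0$, the
operator $P_0'(\partial)$ is divisible by $\partial_\tau$. Applying
$\partial_t^m$ we get
$$
\varepsilon\nu_1\nu_2P_0(\nu)\,\partial_t^{m+5}t_+^k
=\partial_\tau L(\partial)\,\partial_t^mw', \eqno(4.2)
$$
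where $L$ has constant coefficients. Choose test functions $\chi,\psi$ with
$\int\chi=1$, $\int\psi=0$ and $\langle\partial_t^{m+5}t_+^k,\psi\rangle=1$.
Pair (4.2) with $T^{-1}\chi(\tau/T)\psi(t)$. The left side gives
$\varepsilon\nu_1\nu_2P_0(\nu)$. On the right, move $\partial_\tau L$ to the test
function. All derivatives of $\psi$ have zero mean, and $\partial_t^mw'$ has finite
$\alpha$-H\"older seminorm. So the integrals in $t$ are bounded uniformly in $\tau$.
At least one derivative falls on $\chi(\tau/T)$, so the result is $O(1/T)$.
Letting $T\to\infty$ gives $P_0(\nu)=0$. \hfill$\Box$

\medskip
{\bf Proof of Theorem 3.} We discard three meagre subsets of ${\cal X}^k$.

1. Consider the surfaces on which $g$ vanishes along an arc of a curvature line.
Requiring length $1/N$ and $|k^1-k^2|\geq1/N$ along the arc, we write this set as a
countable union of closed sets. These contain no generic smooth surface (see the
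Appendix), so they are nowhere dense.

On any remaining surface the nondegenerate points are dense among the non-umbilic
ones. So a map $\varphi$ preserving $\Phi$ preserves the curvature lines. In
$C^{k-2}$ curvature line coordinates it has the form $(f(x),h(y))$, where
$$
g(x,y)=g'(f,h)\,f_x\,h_y,\qquad g,g'\in C^{k-3}.
$$
For each $x$ we can fix $y$ with $g(x,y)\neq0$. This gives an ordinary differential
equation for $f$, whence $f\in C^{k-2}$. Likewise $h\in C^{k-2}$.

Locally $M'$ is a graph $F'$ over a disc. Fix this disc and a closed coordinate
disc $O\subset M$ from countable families, and fix an integer $N$. Consider the
triples $(r,F',\varphi)$ with $\varphi^*\Phi'=\Phi$ on $O$ and
$$
\|F'\|_{C^k},\ \|\varphi\|_{C^{k-2}}\leq N,\qquad
|\det d\varphi|,\ |k^1-k^2|,\ |k'^1-k'^2|\geq1/N. \eqno(4.3)
$$
Since $k>3$, the Arzel\`a--Ascoli theorem applies: if $r_j$ converges in $C^3$,
then a subsequence of the corresponding triples converges in
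$C^3\times C^3\times C^1$ to a triple of the same kind.

2. Add the conditions that $|a_1a_2|\geq1/N$ on $O$, and that the real null
directions of $\Psi$ and $\varphi^*\Psi'$ make an angle at least $1/N$ everywhere
on $O$. The immersions $r$ which occur form a closed subset of ${\cal X}^k$.
Suppose that it contains a ball, whose centre $r_0$ we may take smooth. For small
$\varepsilon$ the mollifications of (4.1) lie in this ball and converge to (4.1)
in $C^3$. The limit triple contradicts Lemma 4. So these sets are nowhere dense.
Outside their union, every $\varphi$ preserving $\Phi$ preserves the conformal
class of $\Psi$ at all nondegenerate points.

3. Instead, add to (4.3) the closed condition that $\Psi$ and $\varphi^*\Psi'$
are linearly dependent at every point of $O$. We claim that the triples induced by
Lie sphere transformations form a closed subset. Let
$A_j\Lambda_j=\Lambda_j'\circ\varphi_j$ with $A_j\in O(4,2)$, for a convergent
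sequence of triples. It suffices to show that $A_j$ is bounded. If not, a
subsequence of $A_j/\|A_j\|$ tends to some $A\neq0$ with isotropic image, and
$A\Lambda\subset\Lambda'\circ\varphi$. The contact elements of a surface without
umbilics span ${\mathbb R}^{4,2}$. So on an open set we get a nonzero section $Y$
of $\Lambda'$ with values in the image of $A$. Then $dY$ is null and orthogonal to
$\Lambda'$, hence lies in $\Lambda'$. This means that $M'$ is umbilic, which is
excluded.

The other triples therefore form a countable union of closed sets, and by
compactness so do the corresponding immersions $r$. By Lemma 3 none of these is a
generic smooth surface, so they form a meagre set.

For all remaining $r$, the map $\varphi$ is locally induced by Lie sphere
transformations. They agree on overlaps. Indeed, a transformation fixing all
contact elements of a nondegenerate piece has ${\bf U},{\bf V}$ as eigenvectors.
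The eigenvalues are constant, and they are equal by (2.3), so the transformation
is trivial. \hfill$\Box$

\medskip
{\bf Remark.} Theorems 2 and 3 are compatible because smooth surfaces form a
meagre subset of ${\cal X}^k$. The proof of Theorem 3 uses that $M'$ is as smooth
as $M$.

\section{Higher dimensional hypersurfaces}

Let $M^n\subset E^{n+1}$, $n\geq3$, have distinct principal curvatures $k^i$.
Let $X_i$ be the orthonormal principal frame, $\omega^i$ the dual coframe, and
$a_i=X_ik^i$. The quadratic form introduced in \cite{Fer97} is
$$
\Phi=\sum_{i\neq j}\Phi_{ij}\,\omega^i\omega^j,\qquad
\Phi_{ij}=\frac{a_ia_j}{(k^i-k^j)^2}.
$$
In the definition of sect.~2, the absence of umbilics now means that the principal
curvatures are distinct.

\medskip
{\bf Theorem 4.} {\it A generic smooth hypersurface of dimension $n\geq3$ is
determined among smooth hypersurfaces by the conformal class of $\Phi$.}

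\medskip
{\bf Proof.} Let $\Phi=\mu\,\varphi^*\Phi'$, $\mu\neq0$, and identify $M$ with $M'$
by $\varphi$. On a dense open subset of a generic $M$ the following hold:
$d\omega^i(X_1,X_2)\neq0$ for $i\geq3$, and all principal minors of $(\Phi_{ij})$
of size at least two are nonzero. These minors do not vanish identically: this is
clear for sizes two and three, and in general one groups the $k^i$ into distant
pairs and at most one triple.

\smallskip
1. {\it Comparison of symbols.} Up to a nonzero factor, the symbol of $\Phi$ with
respect to normal variations is
$$
\sigma_\xi=\sum_{i\neq j}(t_i+t_j)\Phi_{ij}\,\omega^i\omega^j,\qquad
t_i=\xi_i^3/a_i,\quad\xi_i=\xi(X_i).
$$
We claim that on a dense open subset of a generic $M$, for every covector $\xi$,
$$
\sigma_\xi,\ \sigma'_\xi,\ \Phi\quad
\hbox{are linearly dependent modulo multiples of }\xi. \eqno(5.1)
$$

Write $M,M'$ as graphs $F,F'$ and regard $\Phi=\mu\varphi^*\Phi'$ as a system for
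$F,F',\varphi,\mu$, of orders $3,3,1,0$. If (5.1) fails for some $\xi$, the symbol
of this system is injective at $\xi$. Consider the semialgebraic set of such jets
which solve the system to order $N$. In passing from $N-1$ to $N$, each nonempty
fibre is an affine space, modelled on homogeneous polynomial solutions of the
principal part. These are determined by $n+6$ Cauchy data on the hyperplane $\xi=0$.
So the fibres have dimension $O(N^{n-2})$, and the whole set has dimension
$O(N^{n-1})$. The jets of $F$ alone form a space of dimension at least $N^n/n!$.
For large $N$ the jets of $F$ which occur therefore lie in a proper algebraic
subset. Transversality proves the claim.

\smallskip
2. {\it Principal directions.} Put $v=X_1'$ and take a general $\xi$ with
$\xi(v)=0$. Then $\sigma'_\xi$ and $\Phi'$ are independent modulo $\xi$. Indeed,
$\Phi'$ has rank at least three, so it is not a multiple of $\xi$. Suppose
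$\sigma'_\xi=c\,\Phi'+2\xi\zeta$ with a covector $\zeta$, and use the frame $X_i'$.
The diagonal entries give $\zeta_j=0$ for $j\neq1$. The entry $(2,3)$ gives
$c=t_2'+t_3'$. The entries $(1,2)$ and $(1,3)$ then give
$\Phi'_{12}t_3'\xi_3=\Phi'_{13}t_2'\xi_2$, which is false for general $\xi$.

Both $\sigma'_\xi$ and $\Phi'$ vanish on $v$. So (5.1) implies
$$
\sum_j\frac{v^j\,\Phi(X_j,v)}{a_j}\,\xi(X_j)^3=0\qquad
\hbox{whenever }\xi(v)=0,
$$
where $v=\sum v^jX_j$. If all coefficients vanish, the principal submatrix on the
support of $v$ is singular, so $v$ has only one nonzero component. Otherwise this
diagonal cubic has the linear factor $\xi(v)$. A diagonal cubic with three or more
terms is irreducible, so $v$ has at most two nonzero components. Since $v$ is null
and $\Phi_{ij}\neq0$, it again has only one. The same applies to each $X'_i$.
After renumbering, $\omega'^i=h_i\omega^i$.

Now $t_i'=\kappa_it_i$ with $\kappa_i=a_i/(a_i'h_i^3)$. Take $\xi$ with all
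$\xi_i\neq0$. The diagonal entries show that the multiple of $\xi$ in (5.1) is
zero. Since $n\geq3$, the other entries show that the vectors $(t_i)$, $(t_i')$
and $(1,\dots,1)$ are dependent. For distinct $i,j,l$ this gives
$$
(\kappa_j-\kappa_i)t_it_j+(\kappa_l-\kappa_j)t_jt_l+(\kappa_i-\kappa_l)t_lt_i=0
$$
for all $t$, so the $\kappa_i$ coincide. Substitution in $\Phi=\mu\Phi'$ shows that
$$
\left|h_ih_j\,\frac{k'^i-k'^j}{k^i-k^j}\right|\quad
\hbox{does not depend on }i,j. \eqno(5.2)
$$
By continuity, $\omega'^i=h_i\omega^i$ and (5.2) hold everywhere.

\smallskip
3. {\it Lie frames.} The remaining step uses nonholonomicity in the spirit of
Theorem 3 of \cite{Fer97}. Take a frame of ${\mathbb R}^{n+2,2}$ consisting of a
basis $Y_1,Y_2$ of $\Lambda$, a dual isotropic pair $Z^1,Z^2$, and orthonormal
principal vectors $e_i$ orthogonal to these. With summation over $a,b,c=1,2$ and
skew-symmetric $\epsilon^{ab}$,
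$$
dY_a=\theta_a^bY_b+\sum_i\ell_{ia}\omega^ie_i,\qquad
de_i=\psi_i^aY_a+\sum_j\omega_{ij}e_j-\ell_{ia}\omega^iZ^a,
$$
$$
dZ^a=\tau\epsilon^{ab}Y_b-\sum_i\psi_i^ae_i-\theta_b^aZ^b .
$$
In the basis ${\bf r},{\bf n}$ we have $\ell_i=(1,-k^i)$. For $M'$, with the same
$\omega^i$, we have $\ell_i'=h_i(1,-k'^i)$. Change the bases so that
$\ell_1=\ell_1'=(1,0)$ and $\ell_2=\ell_2'=(0,1)$. By (5.2), the components of
$\ell_i'$ and $\ell_i$ agree up to sign, and
$|\det(\ell_3',\ell_i')|=|\det(\ell_3,\ell_i)|$. After changing the signs of frame
vectors we therefore get $\ell_i'=\ell_i$ for all $i$. These vectors are pairwise
independent. The structure equations include
$$
d(\ell_{ia}\omega^i)=\theta_a^b\wedge\ell_{ib}\omega^i
+\sum_j\ell_{ja}\omega^j\wedge\omega_{ji}, \eqno(5.3)
$$
$$
d\theta_a^b=\theta_a^c\wedge\theta_c^b+\sum_j\ell_{ja}\omega^j\wedge\psi_j^b,
\eqno(5.4)
$$
$$
d\omega_{ij}=\sum_l\omega_{il}\wedge\omega_{lj}+\psi_i^a\wedge\ell_{ja}\omega^j
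+\ell_{ia}\omega^i\wedge\psi_j^a, \eqno(5.5)
$$
$$
d\psi_i^b=\psi_i^a\wedge\theta_a^b+\sum_j\omega_{ij}\wedge\psi_j^b
-\ell_{ia}\epsilon^{ab}\omega^i\wedge\tau. \eqno(5.6)
$$

Let $\delta$ denote the difference between $M'$ and $M$. The difference of (5.3),
evaluated on $(X_j,X_i)$, gives
$$
\delta\theta_a^b(X_j)\,\ell_{ib}=-\ell_{ja}\,\delta\omega_{ji}(X_i)\qquad(i\neq j).
$$
Two values of $i$ show that $\delta\theta_a^b(X_j)=\ell_{ja}s_j^b$ for some
$s_j^b$. The change $e_j'\to e_j'+s_j^bY_b'$, with $Z'^a$ adjusted accordingly,
makes $\delta\theta=0$. Then (5.3) and the pairwise independence of the $\ell_i$
give $\delta\omega_{ij}=0$.

Next, (5.4) gives $\delta\psi_i^b=p_i^b\omega^i$. For $i\geq3$, evaluate (5.3) and
the difference of (5.6) on $(X_1,X_2)$:
$$
\begin{array}{c}
d\omega^i(X_1,X_2)\,\ell_i+\omega_{i1}(X_2)\,\ell_1-\omega_{i2}(X_1)\,\ell_2=0,\\[2mm]
d\omega^i(X_1,X_2)\,p_i+\omega_{i1}(X_2)\,p_1-\omega_{i2}(X_1)\,p_2=0 .
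\end{array}
$$
The first coefficient is nonzero on a dense set. Hence $p_i^b=\ell_{ia}p^{ab}$ for
a single matrix $p^{ab}$. By (5.5), its symmetric part vanishes on all pairs
$(\ell_i,\ell_j)$ with $i\neq j$. Since $n\geq3$, this part is zero, so
$p^{ab}=p\,\epsilon^{ab}$. The change $Z'^a\to Z'^a-p\,\epsilon^{ab}Y_b'$ makes
$\delta\psi_i=0$, and then (5.6) gives $\delta\tau=0$. The two frames have the same
Maurer--Cartan form, so locally they differ by a constant element of $O(n+2,2)$.
These elements agree up to sign on overlaps: a transformation fixing all contact
elements fixes at least three curvature spheres in each of them, and is therefore
scalar. \hfill$\Box$

\section{Appendix. Proof of Lemma 3}

By transversality, away from umbilics the sets $\beta=0$ and $\gamma=0$ of a generic
smooth surface are smooth curves. Outside a discrete set these curves are disjoint
and transversal to both families of curvature lines. In particular, nondegenerate
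points are dense, so $\varphi$ preserves the curvature lines. Use smooth curvature
line coordinates of $M$ as $C^1$ coordinates on $M'$. At nondegenerate points the
hypothesis gives $(\beta',\gamma')=\pm(\beta,\gamma)$. Changing the sign of
${\bf V}'$ if necessary, we see that the continuous functions ${\bf U}',{\bf V}'$
solve (2.3) with the smooth coefficients of $M$.

We first show that they are smooth near a nondegenerate point $(x_0,y_0)$, and omit
the primes while doing so. We have
$$
{\bf V}(x,y)={\bf V}(x,y_0)+{\bf J}(x,y),\qquad
{\bf J}=\int_{y_0}^y\gamma{\bf U}\,dy,
$$
and ${\bf J}\in C^1$ by (2.3). For $y\neq y_0$ close to $y_0$, the vectors
${\bf V}(x,y)$ and ${\bf V}(x,y_0)$ are independent. Their directions are $C^1$,
since $k^2\in C^1$. So ${\bf V}\in C^1$, and likewise ${\bf U}\in C^1$. By their
definition, ${\bf V}_x$ and ${\bf U}_y$ are orthonormal and orthogonal to $\Lambda$.

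The vector ${\bf B}(x)={\bf V}_x(x,y_0)$ thus satisfies
$$
\langle{\bf B},{\bf B}\rangle=1,\qquad
\langle{\bf B}+{\bf J}_x(x,y),{\bf V}(x,y)\rangle=0\quad\hbox{for all }y.
\eqno(6.1)
$$
The differential of these equations with respect to ${\bf B}$ is injective. Indeed,
a vector $e$ in its kernel is orthogonal to ${\bf V}$ for all $y$, hence also to
${\bf U}$ and ${\bf U}_y$. So $e=a{\bf V}_x+b{\bf V}+c{\bf U}$, where
$a^2=\langle e,e\rangle$ does not depend on $y$. At $y_0$ we have
$a=\langle e,{\bf B}\rangle=0$. Differentiating $e=b{\bf V}+c{\bf U}$ in $y$ gives
$c=0$, and then $b\gamma=0$. Hence $e=0$.

If ${\bf V}(\cdot,y_0)$ has $m\geq1$ continuous derivatives, then by (2.3) so do
${\bf V}(\cdot,y)$ and ${\bf J}_x(\cdot,y)$. The implicit function theorem, applied
to six of the equations (6.1), gives the same for ${\bf B}$. By induction
${\bf V}(\cdot,y_0)$ is smooth, and similarly ${\bf U}(x_0,\cdot)$. These are Goursat
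data for (2.3), so ${\bf U},{\bf V}$ and the surface $M'$ are smooth in the
coordinates $x,y$.

Now apply (3.5) with $I=\beta/\gamma$. It shows that near each nondegenerate point
$\varphi$ is induced by a Lie sphere transformation $A$, which is unique by the
argument at the end of the proof of Theorem 3. It remains to cross the curves
$g=0$. Take a point where exactly one of $\beta,\gamma$ vanishes and its zero curve
is transversal to the curvature lines. The sign in
$(\beta',\gamma')=\pm(\beta,\gamma)$ is constant near this point, and we may take
it to be plus. The pair $({\bf U}'-A{\bf U},{\bf V}'-A{\bf V})$ solves the
hyperbolic system (2.3). For the right sign of $A$ it vanishes on one side of a
noncharacteristic curve, hence on both sides. The remaining points form a discrete
set, so $A$ is the same on the whole connected domain. \hfill$\Box$

\section{Concluding remarks}

The following questions remain open.

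1. The form $\Phi$ is defined for $C^3$ surfaces, but Theorem 3 does not cover
$k=3$. In this case both the compactness of (4.3) and the linearity of (4.2)
are lost.

2. Theorem 2 is local. We do not know whether a generic \emph{closed} smooth
surface is determined by $\Phi$ alone among closed smooth surfaces.

3. It would be interesting to find an analog of Theorem 1 with the conformal class
of $\Psi$ in place of $\Phi$. The characteristics of the two surfaces then coincide
automatically, so lower order terms have to be used.

\end{document}
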